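\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clD}{\mathcal{D}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\End}{\operatorname{End}}

\title{A spectral parameter for $K(E_{10})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

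\begin{document}

\begin{abstract}
$K(E_{10})$ is the fixed point subalgebra of the Chevalley involution of the hyperbolic Kac-Moody algebra $E_{10}$. We represent it by polynomial matrices of size $17920$, and obtain a one-parameter family of pairwise nonisomorphic finite-dimensional irreducible modules. Every evaluation homomorphism from the affine subalgebra $K(E_9)$ onto $E_8$ factors through a member of this family. Consequently, $K(E_{10})$ has uncountably many maximal ideals of finite codimension, and a nonzero ideal of infinite codimension. We also characterize the family by a highest weight theory.
\end{abstract}

\maketitle

\section{Introduction}
The fixed points of the Chevalley involution of a Kac-Moody algebra form a Lie algebra, usually called the maximal compact subalgebra. In finite type it is reductive. In general it is not a Kac-Moody algebra, and it has nontrivial finite-dimensional modules even when the ambient algebra has none \cite{HKL15}. The algebra $K(E_{10})$ attached to the hyperbolic diagram $E_{10}$ has received particular attention, because it acts on the fermions of eleven-dimensional supergravity \cite{BHP06}, \cite{DKN06}.

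Its affine subalgebra $K(E_9)$ is well understood, thanks to a spectral parameter. Namely, $K(E_9)$ consists of Laurent polynomials with values in $\fre_8$, and evaluation at any $t \neq 0,\pm 1$ maps it onto $\fre_8$. Thus its finite-dimensional irreducible modules come in continuous families. The spinorial modules of supergravity are located at the exceptional points $t = \pm 1$ (see \cite{KKLN22} and references therein).

For $K(E_{10})$, the literature offers four elementary irreducible modules \cite{LK24}. They have dimensions $32$, $320$, $1728$, $7040$, and are said to have spin $\frac12$, $\frac32$, $\frac52$, $\frac72$. The last two were discovered by Kleinschmidt and Nicolai \cite{KN13}, \cite{KN16}. On these modules, and hence on their tensor products, $K(E_9)$ acts through jets at $t = \pm 1$ (see \cite{KNP07} for the first two). The corresponding ideals, which have finite codimension, were studied in \cite[Section 2.4]{DKN06} and \cite{KNV18}. The lack of a substitute for the loop realization in indefinite type is emphasized in \cite{KKLN22}.

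These works leave open whether the spectral parameter survives the passage from $E_9$ to $E_{10}$. More precisely, does $K(E_{10})$ have finite-dimensional modules located at a general point $t$? Can its finite-dimensional irreducible modules be deformed at all? Does it have an infinite-dimensional proper quotient? To our knowledge, none of these questions has been answered. We answer all three affirmatively.

The main obstacle is that $K(E_{10})$ has no evident Cartan subalgebra, and it was unclear whether it has any analog of highest weight modules \cite[Section 6]{KN16}. Watanabe \cite{Wa21} met the same obstacle for $\imath$quantum groups of finite type. His method is to consider the modules on which certain commuting generators act diagonally, to adjoin functions of these generators as new operators, and to split the other generators into ladder operators. A highest weight then records the eigenvalues of the commuting generators, together with those of some further operators of weight zero.

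We apply this method to the modules on which the generators $b_i$ of $K(E_{10})$ have eigenvalues in $\frac12 + \Z$. Suitable functions of the $b_i$ produce commuting actions of a Clifford algebra and of the Weyl group. When the weights are bounded by $(\frac52,\frac12,\frac12,\ldots)$, the highest weight space carries an additional operator $\bfx$, which plays the role of $t + t^{-1}$. The essential point is that the relations of $K(E_{10})$ impose no condition on $\bfx$. To prove this, we construct a free $\C[x]$-module $V$ of rank $560$ which has two presentations, each invariant under a different parabolic subgroup of the Weyl group.

As a result, we obtain for each $\xi \in \C$ an irreducible module $L(\xi)$ of dimension at most $32 \cdot 560 = 17920$. These modules are pairwise nonisomorphic, and with finitely many exceptions they are all the irreducible modules obeying the weight bound (Theorem \ref{classification}). The spin $\frac72$ module is $L(2)$. For $t \neq 0,\pm1$, the evaluation of $K(E_9)$ at $t$ factors through its action on $L(t+t^{-1})$ (Theorem \ref{evaluation}). It follows that $K(E_{10})$ has a proper quotient in which $K(E_9)$ embeds (Corollary \ref{ideals}). Continuous families for all simply-laced hyperbolic types are obtained by restriction (Corollary \ref{hyperbolic}).

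Several ingredients have appeared before. The factorization of a generator into a gamma matrix and a second operator is the ansatz of \cite{KN13}. Lautenbacher and K\"ohl \cite{LK17}, \cite{LK24} expressed the second operator of the known modules through a reflection and a correction of rank one, and pointed out the role of the sign representation of $\frS_3$. Modules spanned by vectors indexed by roots, with corrections of rank one, are also familiar from Lawrence-Krammer representations and Brauer algebras \cite{Pa02}, \cite{CFW09}. The operator $\bfx$ and the module $V$ are new.

Section \ref{prelim} fixes notation for $E_{10}$ and its maximal compact subalgebra. Section \ref{weight} develops the theory of half-integral weight modules and isolates the operator $\bfx$. In Section \ref{construction}, we construct $V$ and prove the results stated above.

\section{The Lie algebra $K(E_{10})$}\label{prelim}
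\subsection{Roots}
Let $\eps_0,\ldots,\eps_{10}$ be the standard basis of $\Z^{11}$, whose elements are written as $(\ell;m_1,\ldots,m_{10})$. We call $\ell$ the level. The root lattice of $E_{10}$ is
$$
Q := \Big\{ (\ell;m_1,\ldots,m_{10}) \ \Big|\ \sum_a m_a = 3\ell \Big\},
$$
with the bilinear form $\sum_a m_am'_a - \ell\ell'$. The simple roots are
$$
\alpha_0 := \eps_0+\eps_1+\eps_2+\eps_3, \qquad \alpha_i := \eps_{i+1}-\eps_i \quad (1 \leq i \leq 9).
$$
Set $a_{i,j} := (\alpha_i,\alpha_j)$. The Dynkin diagram is the chain $1,\ldots,9$ with the vertex $0$ attached to $3$. The Weyl group $W$ is generated by $s_0$ and $\frS_{10} = \langle s_1,\ldots,s_9 \rangle$, which permutes the $m_a$. We have
\begin{equation}\label{s0}
s_0(\beta) = \beta + (\ell - m_1 - m_2 - m_3)\alpha_0 \quad \text{for } \beta = (\ell;m_1,\ldots,m_{10}).
\end{equation}

The vertices $0,\ldots,7$ and $0,\ldots,8$ form diagrams of type $E_8$ and $E_9$. The null root of the latter is $\delta := (3;1^9,0)$. By a root, we always mean a real root. The following facts are standard (see \cite[Chapters 5 and 6]{Ka90}).
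\begin{itemize}
\item[(R1)] The roots are the vectors of norm $2$ in $Q$. Each vector of norm $0$ is an integer multiple of an element of $W\delta$.
\item[(R2)] Two roots with inner product $-1$ are simultaneously $W$-conjugate to two simple roots. (They generate a finite reflection group, whose parabolic closure has rank two.)
\item[(R3)] The roots orthogonal to $\delta$ are the $\gamma + n\delta$ with $\gamma$ a root of $E_8$ and $n \in \Z$. The stabilizer of $\delta$ permutes them transitively.
\end{itemize}
For $\nu \in Q$, let $\nu^\perp$ denote its orthogonal complement in $\C \otimes Q$.

\subsection{Generators and relations}
Let $\g$ be the complex Kac-Moody algebra of type $E_{10}$, with Chevalley generators $e_i,f_i$. Let $\frk = K(E_{10})$ be the fixed point subalgebra of the involution $e_i \mapsto -f_i$, $f_i \mapsto -e_i$. Set $b_i := \sqrt{-1}(e_i-f_i)$.

\begin{theo}[{\cite{Be89}, see also \cite[Theorem 1.8]{HKL15}}]
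The Lie algebra $\frk$ is presented by the generators $b_0,\ldots,b_9$ and the relations
\begin{equation}\label{Berman}
[b_i,b_j] = 0 \ \text{ if } a_{i,j} = 0, \qquad [b_i,[b_i,b_j]] = b_j \ \text{ if } a_{i,j} = -1.
\end{equation}
\end{theo}

Consider also the associative algebra with generators $g_0,\ldots,g_9$ and relations
\begin{equation}\label{Clifford}
g_i^2 = 1, \qquad g_ig_j = (-1)^{a_{i,j}} g_jg_i.
\end{equation}
It is a twisted group algebra of $Q/2Q$. Since $Q$ is unimodular, it is isomorphic to $\End T$ for a vector space $T$ of dimension $32$.

\subsection{The subalgebra $K(E_9)$}\label{affine}
Let $\frk_9 = K(E_9)$ be the subalgebra generated by $b_0,\ldots,b_8$. Let $\fre_8 = \fre_8^+ \oplus \fre_8^-$ be the eigenspace decomposition under the Chevalley involution, and set $y := z+z^{-1}$. The loop realization of $E_9$ gives
$$
\frk_9 = \big(\fre_8^+ \otimes \C[y]\big) \oplus \big(\fre_8^- \otimes (z-z^{-1})\C[y]\big) \subset \fre_8 \otimes \C[z,z^{-1}]
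$$
(see \cite[Section 2]{KKLN22}). For $t \in \C \setminus \{0,\pm1\}$, the substitution $z = t$ is a surjective homomorphism $\ev_t : \frk_9 \rightarrow \fre_8$, with kernel $(y-t-t^{-1})\frk_9$. The automorphism $z \mapsto -z$ negates $b_8$ and fixes $b_0,\ldots,b_7$.

\section{Half-integral weight modules}\label{weight}
\subsection{Category $\clC$}
\begin{defi}
Let $\clC$ be the category of $\frk$-modules, of any dimension, on which every $b_i$ acts diagonally with eigenvalues in $\frac12+\Z$.
\end{defi}

As in \cite[Section 3.1]{Wa21}, any function of $b_i$ defines an operator on each object of $\clC$, and this operator commutes with all morphisms. We shall use
$$
g_i := \sin(\pi b_i), \qquad \tau_i := 2b_i \sin(\pi b_i).
$$
Note that $g_i^2 = 1$, and that the eigenvalues of $\tau_i$ lie in $1+4\Z$. We write $\{A,B\} := AB+BA$.

\begin{prop}\label{reduction}
Let $M$ be a vector space with diagonalizable operators $\tau_0,\ldots,\tau_9$ whose eigenvalues lie in $1+4\Z$, and which satisfy
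\begin{equation}\label{tau}
[\tau_i,\tau_j] = 0 \ \text{ if } a_{i,j} = 0, \qquad \{\tau_i,\{\tau_i,\tau_j\}\} = 4\tau_j \ \text{ if } a_{i,j} = -1.
\end{equation}
Then $b_i \mapsto \frac12 g_i \otimes \tau_i$ makes $T \otimes M$ an object of $\clC$. This is an equivalence between the category of such $M$ and $\clC$.
\end{prop}

\begin{proof}
Take an object of $\clC$, and let $a_{i,j} = -1$. By \eqref{Berman}, the operators $\frac12(b_j \pm [b_i,b_j])$ shift the eigenvalues of $b_i$ by $\pm1$. Their sum is $b_j$, so $g_ib_j = -b_jg_i$. Since $g_j$ is an odd function of $b_j$ and $\tau_j$ is an even one, $g_i$ anticommutes with $g_j$ and commutes with $\tau_j$. Hence the $g_i$ satisfy \eqref{Clifford} and commute with all the $\tau_j$. The module is therefore of the form $T \otimes M$, with $b_i = \frac12 g_i \otimes \tau_i$. For operators of this form, \eqref{Berman} is equivalent to \eqref{tau}. Finally, $\sin(\frac{\pi}{2} g_i \otimes \tau_i) = g_i \otimes 1$, so the two constructions are mutually inverse.
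\end{proof}

From now on, we write objects of $\clC$ as $T \otimes M$ and work with $M$.

\begin{prop}\label{Weyl}
The operators $s_i := (-1)^{(\tau_i-1)/4}$ define an action of $W$ on $M$. If $a_{i,j} = -1$, then
\begin{equation}\label{conj}
s_i\tau_js_i = \tfrac12\{\tau_i,\tau_j\} = s_j\tau_is_j,
\end{equation}
and $\tau_j$ maps the $\lambda$-eigenspace of $\tau_i$ into the sum of the eigenspaces for $2-\lambda$ and $-2-\lambda$.
\end{prop}

\begin{proof}
Set $\tau_{j,\pm} := \frac14(2\tau_j \pm \{\tau_i,\tau_j\})$. Then $\tau_j = \tau_{j,+}+\tau_{j,-}$, and $\{\tau_i,\tau_{j,\pm}\} = \pm2\tau_{j,\pm}$ by \eqref{tau}. Thus $\tau_{j,\pm}$ changes the eigenvalue $\lambda$ into $\pm2-\lambda$. It follows that $s_i\tau_{j,\pm}s_i = \pm\tau_{j,\pm}$, which gives \eqref{conj}. Applying the function $\lambda \mapsto (-1)^{(\lambda-1)/4}$ to both ends of \eqref{conj}, we obtain $s_is_js_i = s_js_is_j$. The other Coxeter relations are clear.
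\end{proof}

\subsection{Small modules}
\begin{defi}
An object of $\clC$ is called small if $|\lambda|+|\mu| \leq 3$ whenever $a_{i,j} = 0$ and $(\lambda,\mu)$ is a simultaneous eigenvalue of $(b_i,b_j)$.
\end{defi}

Equivalently, the eigenvalues of each $\tau_i$ lie in $\{1,-3,5\}$, and $\tau_j$ is the identity on the $5$-eigenspace of $\tau_i$ whenever $a_{i,j} = 0$.

Let $M$ be a $W$-module, $U$ a vector space, and $v_i : U \rightarrow M$, $\phi_i : M \rightarrow U$ linear maps for $0 \leq i \leq 9$. For $a_{i,j} = -1$, set
$$
A_{i,j} := \sum_{w \in \langle s_i,s_j \rangle} \det(w)\, w, \qquad v_{i,j} := v_i+v_j-s_iv_j, \qquad \phi_{i,j} := \phi_i+\phi_j-\phi_js_i.
$$
We consider the following conditions.
\begin{itemize}
\item[(D1)] $s_iv_i = -v_i$ and $\phi_is_i = -\phi_i$. If $a_{i,j} = 0$, then $s_jv_i = v_i$ and $\phi_is_j = \phi_i$. If $a_{i,j} = -1$, then $s_jv_i = s_iv_j$ and $\phi_is_j = \phi_js_i$.
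\item[(D2)] $\phi_iv_i = 4$, and $\phi_iv_j = a_{i,j}$ for $i \neq j$.
\item[(D3)] If $a_{i,j} = -1$, then $A_{i,j} = v_{i,j}\phi_{i,j}$ on $M$.
\end{itemize}

\begin{lem}\label{identity}
Assume {\rm (D1)} and {\rm (D2)}, and set
\begin{equation}\label{ansatz}
\tau_i := 2s_i - 1 + 2v_i\phi_i.
\end{equation}
Then, for $a_{i,j} = -1$, we have $\frac12\{\tau_i,\tau_j\} - s_i\tau_js_i = 2(A_{i,j} - v_{i,j}\phi_{i,j})$.
\end{lem}

\begin{proof}
Put $v := s_iv_j = s_jv_i$ and $\phi := \phi_js_i = \phi_is_j$. The terms on the left-hand side which involve only reflections add up to $2A_{i,j}$. The remaining terms are
$$
2(v\phi_j + v_j\phi - v_j\phi_j) + 2(v\phi_i + v_i\phi - v_i\phi_i) - 2(v_i\phi_j + v_j\phi_i) - 2v\phi,
$$
and this is $-2(v_i+v_j-v)(\phi_i+\phi_j-\phi)$.
\end{proof}

\begin{prop}\label{data}
If {\rm (D1)--(D3)} hold, then \eqref{ansatz} makes $T \otimes M$ a small module, whose $W$-action is the given one, and $v_i$ identifies $U$ with the $5$-eigenspace of $\tau_i$. Every small module arises in this way.
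\end{prop}

\begin{proof}
Assume (D1)--(D3). The operator $\frac14v_i\phi_i$ is an idempotent commuting with $s_i$, and $s_i = -1$ on its image. Hence $\tau_i$ is diagonalizable with eigenvalues in $\{1,-3,5\}$, its $5$-eigenspace is $v_iU$, and $s_i = (-1)^{(\tau_i-1)/4}$. If $a_{i,j} = 0$, then $[\tau_i,\tau_j] = 0$ and $\tau_jv_i = v_i$. If $a_{i,j} = -1$, then $\{\tau_i,\tau_j\} = 2s_i\tau_js_i$ by Lemma \ref{identity}, and so
$$
\{\tau_i,\{\tau_i,\tau_j\}\} = 2s_i\{\tau_i,\tau_j\}s_i = 4\tau_j.
$$

Conversely, let $T \otimes M$ be small, and let $U_i$ be the $5$-eigenspace of $\tau_i$. For $a_{i,j} = -1$, the element $s_is_j$ conjugates $\tau_i$ to $\tau_j$ by \eqref{conj}. Since the diagram is a tree, there are isomorphisms $v_i$ from $U := U_0$ onto $U_i$ such that $v_j = s_is_jv_i$ for all adjacent $i,j$. Define $\phi_i$ so that $\frac14v_i\phi_i$ is the spectral projection onto $U_i$. Then \eqref{ansatz}, (D1), and $\phi_iv_i = 4$ hold. If $a_{i,j} = 0$, then $\phi_iv_j = \phi_is_jv_j = -\phi_iv_j$, so this map vanishes.

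Let $a_{i,j} = -1$, and set $\kappa := \phi_jv_i$ and $v := s_jv_i$. By (D1), we have $\phi_iv_j = \kappa$ and $\phi_iv = \phi_jv = -\kappa$. Since $-7$ is not an eigenvalue of $\tau_i$, Proposition \ref{Weyl} shows that
$$
\tau_jv_i = 2v - v_i + 2v_j\kappa
$$
takes values in the $(-3)$-eigenspace of $\tau_i$. It is therefore killed by $\phi_i$ and by $\phi_j(1+s_i)$. This gives
$$
(\kappa-2)(\kappa+1) = 0, \qquad (4-\kappa)(\kappa+1) = 0.
$$
Adding these, we get $\kappa = -1$. Thus (D2) holds, and (D3) follows from \eqref{conj} and Lemma \ref{identity}.
\end{proof}

\subsection{Highest weight theory}\label{hw}
Let $T \otimes M$ be a small module. We call $U$ its highest weight space; it may be zero.

\begin{lem}\label{extension}
There are maps $v_\beta : U \rightarrow M$ and $\phi_\beta : M \rightarrow U$, indexed by the roots, such that $v_{w\alpha_i} = wv_i$ and $\phi_{w\alpha_i} = \phi_iw^{-1}$ for all $w \in W$ and all $i$. They are odd functions of $\beta$, and
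\begin{equation}\label{pairing}
\phi_\alpha v_\beta = (\alpha,\beta) \quad \text{if } |(\alpha,\beta)| \leq 1.
\end{equation}
\end{lem}

\begin{proof}
We show, by induction on the length of $w$, that $w\alpha_i = \alpha_j$ implies $wv_i = v_j$. Let $w \neq 1$, and choose $k$ with $w\alpha_k < 0$. Then $k \neq i$. If $a_{i,k} = 0$, we may replace $w$ by $ws_k$. If $a_{i,k} = -1$, the root $ws_k\alpha_i = \alpha_j + w\alpha_k$ has height at most $0$, and hence is negative. So $w' := ws_ks_i$ is shorter than $w$, and we have $w'\alpha_k = \alpha_j$ and $w'v_k = wv_i$. The same argument applies to the $\phi_i$. Hence $v_\beta$ and $\phi_\beta$ are well defined, and they are odd by (D1).

If $(\alpha,\beta) = 0$, the reflection $s_\beta$ fixes $\phi_\alpha$ and negates $v_\beta$, so $\phi_\alpha v_\beta = 0$. The cases $(\alpha,\beta) = \pm1$ follow from (R2) and (D2).
\end{proof}

By (R3), $W$ acts transitively on the pairs $(\nu,\gamma)$, where $\nu \in W\delta$ and $\gamma$ is a root orthogonal to $\nu$. Hence the operator
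$$
\bfx := \phi_\gamma v_{\gamma+\nu} - 2 \in \End U
$$
does not depend on the choice of such a pair.

\begin{prop}\label{linear}
Let $\nu \in W\delta$. The function
$$
u_\nu(\gamma) := v_{\gamma+\nu} + v_{\gamma-\nu} - v_\gamma\bfx,
$$
defined on the roots orthogonal to $\nu$, extends to a linear function on $\nu^\perp$.
\end{prop}

\begin{proof}
We may assume that $\nu = \delta$, and we write $u := u_\delta$. Let $\gamma,\gamma' \in \delta^\perp$ be roots with $(\gamma,\gamma') = -1$. Set $\theta := \gamma+\gamma'$ and $v := v_\gamma + v_{\gamma'} - v_\theta$. By (R2), condition (D3) holds for the pair $\gamma,\gamma'$. We apply both of its sides to $v_{\theta+\delta}$. The alternating sum over $\langle s_\gamma,s_{\gamma'} \rangle$ gives
\begin{equation}\label{alternating}
(v_{\theta+\delta}+v_{\theta-\delta}) - (v_{\gamma+\delta}+v_{\gamma-\delta}) - (v_{\gamma'+\delta}+v_{\gamma'-\delta}) = u(\theta)-u(\gamma)-u(\gamma') - v\bfx.
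\end{equation}
The other side gives $v(1+1-(\bfx+2)) = -v\bfx$. Therefore $u(\gamma+\gamma') = u(\gamma)+u(\gamma')$.

By induction on the height, $u$ is linear on the roots of $E_8$. For roots $\gamma,\gamma'$ of $E_8$ with $(\gamma,\gamma') = -1$, additivity also gives
$$
u(\gamma+(n+1)\delta) - u(\gamma+n\delta) = u(\gamma'+\delta) - u(\gamma').
$$
Any two roots of $E_8$ are joined by a chain of such pairs. So the left-hand side depends on neither $\gamma$ nor $n$, and the assertion follows from (R3).
\end{proof}

\begin{cor}\label{Chebyshev}
Suppose that $\bfx$ is the scalar $t+t^{-1}$. Then $\phi_\gamma v_{\gamma+n\nu} = t^n+2+t^{-n}$ for all $\nu \in W\delta$, all roots $\gamma \in \nu^\perp$, and all $n \in \Z$.
\end{cor}

\begin{proof}
By \eqref{pairing}, we have $\phi_\gamma u_\nu(h) = (2-\bfx)(\gamma,h)$ when $h$ is a root with $|(\gamma,h)| \leq 1$. Such roots span $\nu^\perp$, so this holds for all $h$. Hence $c_n := \phi_\gamma v_{\gamma+n\nu}$ satisfies $c_{n+1}+c_{n-1}-\bfx c_n = 4-2\bfx$, with $c_0 = 4$ and $c_1 = \bfx+2$. The stated formula solves this recursion.
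\end{proof}

\section{Construction of $V$}\label{construction}
In this section, we construct a small module with $U = \C[x]$ on which $\bfx$ is multiplication by $x$. We take a finite part of the relations in Proposition \ref{linear} as a definition. Set $R := \C[x]$.

\subsection{A presentation}
Different letters among $a,b,c,d$ in one formula stand for different elements of $\{1,\ldots,10\}$. Set $\eta := (3;1^{10}) \in \Z^{11}$. Let $\Sigma$ be the set consisting of the following roots and their negatives. The last column shows the coordinates up to permutation.
$$
\begin{array}{rcl@{\qquad}l}
{[ab]} &:=& \eps_a-\eps_b & (0;1,-1,0^8) \\
{[abc]} &:=& \eps_0+\eps_a+\eps_b+\eps_c & (1;1^3,0^7) \\
{[abcd]} &:=& \eta-\eps_0-\eps_a-\eps_b-\eps_c-\eps_d & (2;1^6,0^4) \\
{[a|bc]} &:=& \eta+\eps_a-\eps_b-\eps_c & (3;2,1^7,0^2) \\
{[abd|c]} &:=& \eta+\eps_0+\eps_a+\eps_b+\eps_d-\eps_c & (4;2^3,1^6,0) \\
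{[a]} &:=& \eta+\eps_0+2\eps_a & (4;3,1^9) \\
{[a|bcd]} &:=& \eta+2\eps_0+2\eps_a+\eps_b+\eps_c+\eps_d & (5;3,2^3,1^6)
\end{array}
$$
Let $\clD$ be the set of the vectors
$$
\delta_c := \eta-\eps_c, \qquad \delta_{a,b} := \eta+\eps_0+\eps_a+\eps_b.
$$
Since $\delta_{10} = \delta$ and $s_0\delta_3 = \delta_{1,2}$, we have $\clD \subset W\delta$. Let $\clP$ be the set of pairs $(\nu,\gamma)$, where $\nu \in \clD$ and $\gamma \in \nu^\perp$ is a root of level $0$ or $\pm1$. Up to the sign of $\gamma$, there are five types of pairs:
$$
\begin{array}{c|cc|cc}
\text{type} & \nu & \gamma & \nu+\gamma & \nu-\gamma \\ \hline
1 & \delta_c & [ab] & [a|bc] & [b|ac] \\
2 & \delta_c & [abd] & [abd|c] & [abcd] \\
3 & \delta_{a,b} & [ab] & [a] & [b] \\
4 & \delta_{a,b} & [dc] & [abd|c] & [abc|d] \\
5 & \delta_{a,b} & [acd] & [a|bcd] & [b|cd]
\end{array}
$$
In particular, $\gamma$ and $\nu \pm \gamma$ belong to $\Sigma$.

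\begin{defi}
Let $V$ be the $R$-module generated by symbols $v_\beta$ ($\beta \in \Sigma$) and $u_\nu(h)$ ($\nu \in \clD$, $h \in \nu^\perp$), subject to the following relations: $v_{-\beta} = -v_\beta$, each $u_\nu$ is $\C$-linear, and
\begin{equation}\label{relation}
v_{\nu+\gamma} - v_{\nu-\gamma} - xv_\gamma = u_\nu(\gamma) \quad \text{for } (\nu,\gamma) \in \clP.
\end{equation}
Let $V'$ be the $R$-module defined in the same way from the sets
$$
\Sigma' := \Sigma \cap s_0\Sigma, \qquad \clD' := \clD \cap s_0\clD, \qquad \clP' := \clP \cap s_0\clP.
$$
\end{defi}

Set $J := \{1,2,3\}$. From \eqref{s0}, we read off the following descriptions.
\begin{itemize}
\item Up to sign, $\Sigma'$ consists of the roots in $\Sigma$ of level $0,1,2,3$, all the $[a]$, the $[abd|c]$ such that $\{a,b,d\}$ meets $J$, and the $[a|bcd]$ such that $a \in J$ or at least two of $b,c,d$ lie in $J$.
\item $\clD'$ consists of all the $\delta_c$, and the $\delta_{a,b}$ such that $\{a,b\}$ meets $J$.
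\item $\clP'$ consists of the $(\nu,\gamma) \in \clP$ such that $\nu \in \clD'$, and either $\gamma$ has level $0$ or one of its three indices lies in $J$.
\end{itemize}

Let $\clB \subset \Sigma'$ be the set of the following roots:
\begin{itemize}
\item the $[ab]$ with $a<b$, all the $[abc]$, and all the $[abcd]$ ($45+120+210$ roots);
\item the $[a|bc]$ with $b<c$ such that $a<b$, or $a=b+1$, or $(c,a) = (b+1,b+2)$ ($120+36+8$ roots);
\item for each $c$, the root $[abd|c]$ in which $a,b,d$ are the three smallest indices other than $c$ ($10$ roots);
\item all the $[a]$, and $[1|234]$ ($10+1$ roots).
\end{itemize}
Thus $|\clB| = 560$.

\begin{lem}\label{spanning}
Each of $V$ and $V'$ is generated over $R$ by the $v_\beta$ with $\beta \in \clB$.
\end{lem}

\begin{proof}
We first treat $V'$. Let $V_1 \subset V'$ be the submodule generated by these elements.

All pairs of type 1 lie in $\clP'$. Suppose that $[a|bc] \notin \clB$, where $b<c$. Then there is $d \neq c$ with $b<d<a$. Substitute \eqref{relation} into
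$$
u_{\delta_c}([ab]) = u_{\delta_c}([ad]) + u_{\delta_c}([db]).
$$
This expresses $v_{[a|bc]}$ through roots of level $0$ and the five other roots obtained from $[a|bc]$ by permuting the entries $(m_b,m_d,m_a) = (0,1,2)$. These five roots have a smaller value of $\sum_k km_k$. By induction, $V_1$ contains every $v_{[a|bc]}$. Hence it contains $u_{\delta_c}(\gamma)$ for all roots $\gamma \in \delta_c^\perp$ of level $0$.

The space $\delta_c^\perp$ is spanned by these roots and any one root of level $1$. The pair of type 2 attached to the root $[abd|c] \in \clB$ therefore shows that all values of $u_{\delta_c}$ lie in $V_1$. Using the other pairs of type 2 in $\clP'$, we get $v_{[abd|c]} \in V_1$ for all $[abd|c] \in \Sigma'$.

Let $\delta_{a,b} \in \clD'$. Its pairs of types 3 and 4 lie in $\clP'$, and their roots $\gamma$ span the level $0$ part of $\delta_{a,b}^\perp$. Hence the class of $u_{\delta_{a,b}}(h)$ in $V'/V_1$ is the level of $h$ times a fixed element $\omega_{a,b} = \omega_{b,a}$. A pair $(\delta_{a,b},[acd]) \in \clP'$ gives
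\begin{equation}\label{top}
v_{[a|bcd]} \equiv \omega_{a,b} \pmod{V_1}.
\end{equation}
If $a \in J$, then \eqref{top} holds for all $b,c,d$. Its left-hand side is symmetric in $b,c,d$, so $\omega_{a,b}$ does not depend on $b$. As $[1|234] \in \clB$, we have $\omega_{1,2} = 0$. It follows that $\omega_{a,b} = 0$ for all $\delta_{a,b} \in \clD'$. Finally, \eqref{top} applies to every $[a|bcd] \in \Sigma'$; when $a \notin J$, we name the indices so that $b,c \in J$. Thus $V_1 = V'$.

For $V$, the same argument applies, and \eqref{top} holds without restriction.
\end{proof}

\begin{prop}\label{free}
The module $V$ is free with basis $\{ v_\beta \mid \beta \in \clB \}$, and the natural map $V' \rightarrow V$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{spanning}, it is enough to map $V$ onto a free module of rank $560$. Consider the free $R$-module on symbols
$$
E_{ab},\quad X_{abc},\quad Y_{abcd},\quad Z_{abc},\quad D_{ab},\quad P_a,\quad S_a,\quad \Omega,
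$$
where $E_{ab}$ is antisymmetric, the other symbols are symmetric in their indices, and $D_{12} := 0$. Its rank is $45+120+210+120+44+10+10+1 = 560$. Set
\begin{align*}
N_{ab} &:= D_{ab} + \tfrac{x}{2}E_{ab}, \\
G_{ab}^d &:= xX_{abd} - P_d - N_{ad} - N_{bd}, \\
H_{ab} &:= \Omega + S_a - P_a - P_b - N_{ab}.
\end{align*}
We send $v_{[ab]}$, $v_{[abc]}$, $v_{[abcd]}$, $v_{[a]}$ to $E_{ab}$, $X_{abc}$, $Y_{abcd}$, $S_a$, respectively, and
\begin{align*}
v_{[a|bc]} &\mapsto Z_{abc} + N_{ab} + N_{ac}, \\
v_{[abd|c]} &\mapsto Y_{abcd} + xX_{abd} + P_c + N_{ac} + N_{bc} + N_{dc}, \\
v_{[a|bcd]} &\mapsto \Omega + S_a + Z_{bcd} + x(X_{abc}+X_{abd}+X_{acd}) \\
&\qquad - (P_a+P_b+P_c+P_d) - (N_{ab}+N_{ac}+N_{ad}), \\
u_{\delta_c}(\ell;m) &\mapsto \ell P_c + \textstyle\sum_{a \neq c} m_aN_{ac}, \\
u_{\delta_{a,b}}(\ell;m) &\mapsto m_aH_{ab} + m_bH_{ba} + \textstyle\sum_{d \neq a,b} m_dG_{ab}^d.
\end{align*}
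Each right-hand side has the required symmetry in its indices. Using $N_{ab}-N_{ba} = xE_{ab}$, we find that the left-hand side of \eqref{relation} is sent, for the five types in order, to
$$
N_{ac}-N_{bc}, \quad P_c+N_{ac}+N_{bc}+N_{dc}, \quad H_{ab}-H_{ba}, \quad G_{ab}^d-G_{ab}^c, \quad H_{ab}+G_{ab}^c+G_{ab}^d.
$$
These are the images of $u_\nu(\gamma)$, so the map is well defined. Its image contains all $E$, $X$, $Y$, $S$ and all differences $D_{ac}-D_{bc}$. Since $D_{12} = 0$, it contains all $D$, and then all $Z$, $P$, and $\Omega$.
\end{proof}

\subsection{The Weyl group action}
\begin{prop}\label{action}
There is an $R$-linear action of $W$ on $V$ such that $s_iv_\beta = v_{s_i\beta}$ whenever $\beta$ and $s_i\beta$ lie in $\Sigma$.
\end{prop}

\begin{proof}
The group $\frS_{10}$ permutes the generators and relations of $V$, and so acts on $V$. In the same way, the parabolic subgroup $\langle s_i \mid i \neq 3 \rangle$ acts on $V'$. The isomorphism $V' \rightarrow V$ commutes with $s_i$ for $i \neq 0,3$. Hence we obtain operators $s_0,\ldots,s_9$ on $V$ with the stated property. They satisfy all Coxeter relations, except possibly $s_0s_3s_0 = s_3s_0s_3$.

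Let $\beta \in \clB$. By the description of $\Sigma'$, both $\beta$ and $s_3\beta$ lie in $\Sigma'$. Hence
$$
\beta,\quad s_3\beta,\quad s_0\beta,\quad s_3s_0\beta,\quad s_0s_3\beta,\quad s_3s_0s_3\beta
$$
all lie in $\Sigma$. This is the whole orbit of $\beta$ under $\langle s_0,s_3 \rangle$. The operators $s_0,s_3$ therefore permute the corresponding vectors as they permute the roots, and the remaining relation holds on $v_\beta$.
\end{proof}

Each $\frS_{10}$-orbit of positive level in $\Sigma$ contains a root which $s_0$ sends to a root in $\Sigma$ of smaller nonnegative level. Hence
\begin{equation}\label{cyclic}
\text{for each $\beta \in \Sigma$, there is $w \in W$ such that $\beta = w\alpha_1$ and $v_\beta = wv_{\alpha_1}$.}
\end{equation}

\subsection{The action of $\frk$}
Let $\alpha$ be a root of level $0$ or $\pm1$. From the coordinates, we see that $|(\alpha,\beta)| \leq 2$ for $\beta \in \Sigma$, and $|(\alpha,\nu)| \leq 1$ for $\nu \in \clD$.

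\begin{lem}\label{functional}
There is an $R$-linear map $\phi_\alpha : V \rightarrow R$ such that, for $\beta \in \Sigma$,
$$
\phi_\alpha(v_\beta) = \begin{cases}
(\alpha,\beta) & \text{if } |(\alpha,\beta)| \leq 1, \\
\pm4 & \text{if } \beta = \pm\alpha, \\
\pm(x+2) & \text{if } (\alpha,\beta) = \pm2 \text{ and } \beta \neq \pm\alpha.
\end{cases}
$$
If $s_i\alpha$ also has level $0$ or $\pm1$, then $\phi_{s_i\alpha}s_i = \phi_\alpha$.
\end{lem}

\begin{proof}
Set $\phi_\alpha(u_\nu(h)) := (2-x)(\alpha,h)$ if $(\alpha,\nu) = 0$, and $\phi_\alpha(u_\nu(h)) := 2(\alpha,h)$ if $(\alpha,\nu) = \pm1$. We check \eqref{relation}, whose left-hand side equals $v_{\gamma+\nu}+v_{\gamma-\nu}-xv_\gamma$. We may assume that $n := (\alpha,\gamma) \geq 0$. Since $\alpha$ and $\gamma$ have level $0$ or $\pm1$, either $n \leq 1$ or $\gamma = \alpha$.

Suppose that $(\alpha,\nu) = 0$. The left-hand side is sent to $(2-x)n$ if $n \leq 1$, and to $2(x+2)-4x = 2(2-x)$ if $\gamma = \alpha$. Suppose that $(\alpha,\nu) = \pm1$. Then $\alpha$ differs from $\gamma$ and $\gamma\pm\nu$. The left-hand side is sent to $0$ if $n = 0$, and to $(x+2)+0-x = 2$ if $n = 1$. In each case this is $\phi_\alpha(u_\nu(\gamma))$.

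The last assertion holds on the basis of Proposition \ref{free}, since $s_i\clB \subset \Sigma$.
\end{proof}

We identify $v_\beta \in V$ with the map $R \rightarrow V$, $f \mapsto fv_\beta$.

\begin{theo}\label{existence}
The maps $v_i := v_{\alpha_i}$ and $\phi_i := \phi_{\alpha_i}$ satisfy {\rm (D1)--(D3)}. Hence
$$
b_i \mapsto g_i \otimes \big(s_i - \tfrac12 + v_i\phi_i\big)
$$
defines an $R$-linear action of $\frk$ on the free $R$-module $T \otimes V$ of rank $17920$. This module is small, its highest weight space is $R$, and $\bfx = x$.
\end{theo}

\begin{proof}
Conditions (D1) and (D2) follow from Proposition \ref{action} and Lemma \ref{functional}.

If $i,j,k$ form a chain in the diagram, then $w := s_is_js_k$ sends $(\alpha_i,\alpha_j)$ to $(\alpha_j,\alpha_k)$. By (D1), conjugation by $w$ turns (D3) for $(i,j)$ into (D3) for $(j,k)$. So it suffices to prove that $A_{8,9}v_\beta = v_{8,9}\phi_{8,9}(v_\beta)$ for $\beta \in \clB$.

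Both $A_{8,9}$ and $\phi_{8,9}$ change sign when composed on the right with $s_8$ or $s_9$. Hence both sides vanish if two of the entries $m_8,m_9,m_{10}$ of $\beta$ coincide. Every other element of $\clB$ is conjugate under $\langle s_8,s_9 \rangle$ either to $\theta := \alpha_8+\alpha_9$, or to $\theta+\delta_c$ with $c \leq 7$. In the first case,
$$
A_{8,9}v_\theta = -2v_{8,9}, \qquad \phi_{8,9}(v_\theta) = 1+1-4 = -2.
$$
In the second case, we expand as in \eqref{alternating}, and use \eqref{relation} and the linearity of $u_{\delta_c}$. This gives
$$
A_{8,9}v_{\theta+\delta_c} = -xv_{8,9}, \qquad \phi_{8,9}(v_{\theta+\delta_c}) = 1+1-(x+2) = -x.
$$
Thus (D3) holds, and Proposition \ref{data} applies. By \eqref{cyclic}, the maps $v_\beta$ of Lemma \ref{extension} agree with our generators for $\beta \in \Sigma$. Hence $\bfx = \phi_1(v_{\alpha_1+\delta}) - 2 = x$.
\end{proof}

\subsection{Classification}
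For $\xi \in \C$, set $V(\xi) := V/(x-\xi)V$. The $5$-eigenspace of $\tau_1$ on $V(\xi)$ is a line, and it generates $V(\xi)$ by \eqref{cyclic}. So every proper submodule lies in the sum of the other eigenspaces. Therefore $T \otimes V(\xi)$ has a unique irreducible quotient, which we denote by $L(\xi)$. Its highest weight space is a line on which $\bfx = \xi$.

Let $TL$ be the quotient of $\C W$ by the ideal generated by the $A_{i,j}$. This is the generalized Temperley-Lieb algebra of type $E_{10}$ \cite{Fa97}, \cite{Gr95}. It is spanned by the fully commutative elements of $W$, and there are only finitely many of these \cite{St96}.

\begin{theo}\label{classification}
Up to isomorphism, the irreducible small modules are the following:
\begin{enumerate}
\item the finitely many modules $T \otimes M$, where $M$ is an irreducible $TL$-module and $\tau_i = 2s_i-1$;
\item the modules $L(\xi)$ with $\xi \in \C$.
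\end{enumerate}
They are pairwise nonisomorphic and finite-dimensional, and $\dim L(\xi) \leq 17920$.
\end{theo}

\begin{proof}
By Proposition \ref{data}, the small modules with $U = 0$ are exactly those obtained from $TL$-modules. The modules $L(\xi)$ have $U \neq 0$, and are distinguished from each other by $\bfx$.

Let $T \otimes M$ be an irreducible small module with $U \neq 0$. Regard $U$ as an $R$-module through $\bfx$, and let $U' \subset U$ be a nonzero $R$-submodule. By Proposition \ref{linear}, there is a linear map
$$
\pi : V \otimes_R U' \rightarrow M, \qquad v_\beta \otimes u \mapsto v_\beta u \quad (\beta \in \Sigma).
$$
It commutes with $W$ by Proposition \ref{action}. We claim that $\phi_9\pi = \phi_9 \otimes 1$. Indeed, each $\beta \in \clB$ satisfies $|(\alpha_9,\beta)| \leq 1$, or $\beta = \pm\alpha_9$, or $\beta = \pm\alpha_9+\nu$ with $\nu \in \clD$. In these cases, the claim on $v_\beta \otimes U'$ follows from \eqref{pairing}, from (D2), and from the definition of $\bfx$, respectively. By (D1), we get $\phi_i\pi = \phi_i \otimes 1$ for all $i$. Hence $\pi$ commutes with all the $\tau_i$.

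Since $\pi \neq 0$, it is surjective, and so $U = \phi_9(M) = U'$. Thus $U$ is an irreducible $R$-module, and $U \simeq R/(x-\xi)$ for some $\xi \in \C$. Then $T \otimes M$ is an irreducible quotient of $T \otimes V(\xi)$.
\end{proof}

\begin{rem}
For the irreducible spin $\frac72$ module of \cite{KN16}, we have $M = S^3(\C \otimes Q)$. The spectral decomposition in \cite[Section 5.2]{KN16} shows that this module is small, that $\dim U = 1$, and that $W$ acts on $M$ in the natural way. Hence $\phi_\gamma v_{\gamma+n\delta}$ is a polynomial in $n$. By Corollary \ref{Chebyshev}, this module is $L(2)$. We do not determine $\dim L(\xi)$ for other values of $\xi$.
\end{rem}

\subsection{Restriction to $K(E_9)$}
Let $\rho$ be the action of $\frk$ on a finite-dimensional small module $T \otimes M$, and let $\rho_T$ be the action $b_i \mapsto \frac12g_i$ on $T$. For a root $\beta = \sum_i c_i\alpha_i$, set
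$$
\frk_\beta := \frk \cap (\g_\beta \oplus \g_{-\beta}), \qquad g_\beta := g_0^{c_0} \cdots g_9^{c_9}, \qquad \tau_\beta := 2s_\beta - 1 + 2v_\beta\phi_\beta.
$$

\begin{lem}\label{root vectors}
For $X \in \frk_\beta$, we have $\rho(X) = \rho_T(X) \otimes \tau_\beta$ and $\rho_T(X) \in \C g_\beta$.
\end{lem}

\begin{proof}
This is true for simple roots. The automorphism $\exp(\frac{\pi\sqrt{-1}}{2}\ad b_i)$ of $\g$ lifts $s_i$, and maps $\frk_\beta$ onto $\frk_{s_i\beta}$. On $T \otimes M$, it is implemented by conjugation by
$$
\exp\Big(\frac{\pi\sqrt{-1}}{4}\, g_i \otimes \tau_i\Big) = \frac{1+\sqrt{-1}\,g_i}{\sqrt2} \otimes s_i.
$$
The first factor conjugates $g_\beta$ to a multiple of $g_{s_i\beta}$, and the second conjugates $\tau_\beta$ to $\tau_{s_i\beta}$.
\end{proof}

\begin{theo}\label{evaluation}
Let $t \in \C \setminus \{0,\pm1\}$ and $\xi := t+t^{-1}$. Then $\ev_t : \frk_9 \rightarrow \fre_8$ factors through the action of $\frk_9$ on $L(\xi)$.
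\end{theo}

\begin{proof}
Let $I \subset \frk_9$ be the kernel of this action. In the notation of Section \ref{affine}, set
$$
X_n := e_1 \otimes z^n - f_1 \otimes z^{-n} \in \frk_{\alpha_1+n\delta}.
$$
We have $[X_n,[X_n,X_0]] = 2(X_{2n}-X_0)$. By Lemma \ref{root vectors} and \eqref{Clifford}, the operators $\rho_T(X_n)$ commute with each other. Hence $\rho_T(X_{2n}) = \rho_T(X_0) \neq 0$ for all $n$.

We first show that
\begin{equation}\label{vanishing}
\sum_n c_nX_{2n} \in I \quad \text{implies} \quad \sum_n c_nt^{2n} = 0.
\end{equation}
By Lemma \ref{root vectors}, the hypothesis gives $\sum_n c_n\tau_{\alpha_1+2n\delta} = 0$. For $\beta = \alpha_1+2n\delta$, we have $\tau_\beta v_{\alpha_2} = 2v_{\beta+\alpha_2} - v_{\alpha_2} - 2v_\beta$. So \eqref{pairing} and Corollary \ref{Chebyshev} yield
$$
\phi_{\alpha_1+m\delta}\,\tau_\beta\, v_{\alpha_2} = -1 - 2t^{2n-m} - 2t^{m-2n} \qquad (m \in \Z).
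$$
The functions $1$, $t^m$, $t^{-m}$ of $m$ are linearly independent, and \eqref{vanishing} follows.

Assume that $\ev_t(I) \neq 0$. The automorphism $z \mapsto -z$ preserves $I$, since it is implemented by conjugation by $g_9 \otimes 1$. Hence $\ev_{-t}(I) \neq 0$ as well. The subspace $I' := [\frk_9,I] \subset I$ is a $\C[y]$-submodule of $\frk_9$, and $\ev_{\pm t}(I') = \fre_8$ because $\fre_8$ is simple. So the finitely generated $\C[y]$-module $\frk_9/I'$ has zero fiber at $y = \pm\xi$. By Nakayama's lemma, it is annihilated by a polynomial $p(y)$ with $p(\xi)p(-\xi) \neq 0$. Write $p(y)p(-y) = \sum_n c_nz^{2n}$, where $c_n = c_{-n}$. Then
$$
\sum_n c_nX_{2n} = p(y)p(-y)X_0 \in I, \qquad \sum_n c_nt^{2n} = p(\xi)p(-\xi) \neq 0.
$$
This contradicts \eqref{vanishing}.
\end{proof}

\begin{cor}\label{ideals}
\ \begin{enumerate}
\item $K(E_{10})$ has uncountably many ideals with finite-dimensional simple quotient.
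\item The kernel $\mathfrak{j}$ of its action on $T \otimes V$ is nonzero, and $\mathfrak{j} \cap K(E_9) = 0$. In particular, $\mathfrak{j}$ has infinite codimension.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By \eqref{Berman}, $\frk$ is perfect. Its image on a finite-dimensional irreducible module is therefore semisimple. If there were only countably many ideals as in (1), there would be only countably many such modules, contrary to Theorem \ref{classification}.

(2) By Theorem \ref{evaluation}, an element of $\mathfrak{j} \cap \frk_9$ vanishes at every $t \neq 0,\pm1$, and hence is zero. The eigenvalues of $b_9$ on $T \otimes V$ lie in $\{\pm\frac12,\pm\frac32,\pm\frac52\}$, so
$$
\prod_{k=-5}^{5} (\ad b_9 - k)(X) \in \mathfrak{j} \quad \text{for all } X \in \frk.
$$
Take a nonzero $X \in \frk_\beta$ with $\beta := \alpha_1+11\delta$. Since $(\alpha_9,\beta) = -11$, the map $(\ad e_9)^{11}$ is injective on $\g_\beta$. Hence the element above has a nonzero component in $\g_{\beta+11\alpha_9}$.
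\end{proof}

\subsection{Other hyperbolic types}
Viswanath \cite{Vi08} proved that every simply-laced hyperbolic Kac-Moody algebra embeds in $\g$, in such a way that its Chevalley generators go to root vectors for real roots $\pm\beta_1,\ldots,\pm\beta_r$. Its maximal compact subalgebra is then identified with the subalgebra $\frk'$ of $\frk$ generated by $\frk_{\beta_1},\ldots,\frk_{\beta_r}$.

\begin{cor}\label{hyperbolic}
Consider a hyperbolic Kac-Moody algebra whose Cartan matrix has off-diagonal entries in $\{0,-1\}$. Its maximal compact subalgebra has uncountably many pairwise nonisomorphic irreducible modules of dimension at most $17920$.
\end{cor}

\begin{proof}
The diagram contains an affine subdiagram. So, by (R1), the real roots of the subalgebra include $\gamma$ and $\gamma' = \gamma+n\nu$ for some $\nu \in W\delta$, $\gamma \in \nu^\perp$, and $n \neq 0$.

By Lemma \ref{root vectors}, the operators $s_{\beta_i}$ and $v_{\beta_i}\phi_{\beta_i}$ on $T \otimes V(\xi)$ are polynomials, independent of $\xi$, in a generator of $\frk_{\beta_i}$. Hence there is an element of $U(\frk')$ which acts on every $T \otimes V(\xi)$ as $1 \otimes v_\gamma\phi_\gamma v_{\gamma'}\phi_{\gamma'}$. By Corollary \ref{Chebyshev}, its trace is $32(t^n+2+t^{-n})^2$, where $\xi = t+t^{-1}$. This takes uncountably many values. Therefore the $\frk'$-modules $T \otimes V(\xi)$ have uncountably many composition factors up to isomorphism.
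\end{proof}

The set $\Sigma$ and the count in Lemma \ref{spanning} are particular to $E_{10}$. We do not know whether the analogous families exist for $E_n$ with $n \geq 11$.

\end{document}
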